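\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{Theorem}\textbf{\theTheorem.}\ }

\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\cI}{\mathscr I}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cK}{\mathscr K}
\newcommand{\cO}{\mathscr O}
\newcommand{\cU}{\mathscr U}
\newcommand{\cV}{\mathscr V}
\newcommand{\cX}{\mathscr X}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\pj}{\mathbf P}
\newcommand{\KK}{\mathbb K}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fg}{\mathfrak g}
\newcommand{\MG}{M_{\mathrm{Gr}}}
\newcommand{\MP}{M_{\mathrm{Pf}}}
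\newcommand{\D}{\mathbf D^b_{\mathsf{coh}}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{The Pfaffian-Grassmannian derived equivalence\\ on the whole moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dual linear sections of the Grassmannian $\G(2,7)$ and of the Pfaffian
are derived equivalent Calabi-Yau threefolds, but not every smooth
deformation of such a threefold is a linear section. We show that the
correspondence extends to an isomorphism between the two full moduli
spaces, and that corresponding threefolds are always derived
equivalent. To do this we determine all smooth projective threefolds
in the two deformation classes. Apart from the linear sections there
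is exactly one divisor, formed by the $G_2$ threefolds of Ito, Miura,
Okawa and Ueda.
\end{abstract}

\section*{Introduction}

\para
We work over $\C$ and fix a seven-dimensional vector space $V$. Write
$\G=\G(2,V)$, and let $\cU$ be the tautological subbundle on $\G$. A
seven-dimensional space of two-forms $W\subset\wedge^2V^*$ defines two
schemes
\[ X_W=\{T\in\G : w|_T=0 \text{ for all } w\in W\},\qquad
   Y_W=\{w\in\pj(W) : \operatorname{rk}w\le 4\}, \]
the second being cut out by seven cubic Pfaffians. Borisov and
C\u ald\u araru~\cite{BC} proved that if one of them is a smooth
threefold then so is the other, and that in this case
$\D(X_W)\cong\D(Y_W)$. We then call $W$ \emph{smooth}.

Both threefolds are Calabi-Yau, with Picard group $\Z H$ and
$c_3=-98$. The pair $(H^3,c_2H)$ equals $(42,84)$ for $X_W$ and
$(14,56)$ for $Y_W$, see~\cite{Rod}.

\para
Let $\MG$ and $\MP$ be the coarse moduli spaces of all smooth
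projective threefolds which can be connected to some $X_W$,
respectively $Y_W$, by smooth projective families. They are separated
varieties of dimension $50$, see~\cite{Vie}. They are normal and
irreducible because Calabi-Yau manifolds are unobstructed.

Mirror symmetry, which motivated the theorem of~\cite{BC}, concerns
these entire moduli spaces. The theorem covers only a dense part of
them, and the smooth limits which it misses could a priori have no
partner, or only a singular one.

\para
Some such limits are known. Let $\F$ be the flag variety of the group
$G_2$, and let $\sigma$ be a section of $\omega_\F^{-1/2}$ whose
divisor is smooth. It defines Calabi-Yau threefolds $X_\sigma$ and
$Y_\sigma$ in the two Grassmannians of $G_2$, see~\cite{IMOU}
and~(\ref{par:G2}). These are limits of linear
sections~\cite{IIM,KK}, and Kuznetsov~\cite{KuzG} proved that
$\D(X_\sigma)\cong\D(Y_\sigma)$ for every such $\sigma$. We show that
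nothing else occurs.

\begin{Theorem}\label{thm:main}
There is an isomorphism $\MG\cong\MP$ which takes $X_W$ to $Y_W$ for
every smooth $W$. Whenever $X\in\MG$ corresponds to $Y\in\MP$, we have
\[ \D(X)\cong\D(Y). \]
Every corresponding pair is of the form $(X_W,Y_W)$ or
$(X_\sigma,Y_\sigma)$. The pairs of the second kind form an
irreducible divisor, whose complement consists of the pairs of the
first kind.
\end{Theorem}

Thus the hypothesis that the threefold be a linear section can be
dropped from the theorem of~\cite{BC}. Every smooth projective
deformation of either threefold has a Fourier-Mukai partner in the
other class. As in~\cite{BC}, the two are not birational, since they
have Picard number one and different degrees.

On the Pfaffian side we do not even need a deformation.

\begin{Theorem}\label{thm:Y}
Let $Y$ be a Calabi-Yau threefold with $\Pic Y=\Z H$, $H^3=14$,
$c_2H=56$ and $c_3=-98$. Then $H$ is very ample, and $Y$ is isomorphic
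to some $Y_W$ or some $Y_\sigma$.
\end{Theorem}

\para
The closest earlier result is the classification by G.~and
M.~Kapustka~\cite{KK} of Calabi-Yau threefolds of degree $14$ which
are already embedded in $\pj^6$. In Theorem~\ref{thm:Y} nothing is
assumed about the linear system $|H|$. On the Grassmannian side we
know of no earlier classification. The derived equivalences for the
two kinds of pairs are quoted from~\cite{BC} and~\cite{KuzG}. What we
prove is that these pairs exhaust both moduli spaces and fit together
into an isomorphism.

\para
The proofs rest on the fact that every member of $|H|$ is a prime
divisor. On the Pfaffian side this fact, Castelnuovo's method and the
double point formula force $|H|$ to be an embedding. On the
Grassmannian side we follow the vector bundle method of
Mukai~\cite{Muk}. A stable limit of $\cU^*$ gives a rational map to
$\G$, hence a family of lines in $\pj(V)$, and these lines sweep out a
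fourfold $\Pi$. If $\Pi$ lies on no quadric, the threefold is a linear
section. If it lies on a quadric, the spin representation produces the
group $G_2$.

\para
Section~\ref{sec:lin} contains the linear algebra and the construction
of the $G_2$ pairs. Section~\ref{sec:cyc} collects general lemmas on
threefolds with cyclic Picard group. The two classifications occupy
Sections~\ref{sec:Y} and~\ref{sec:X}, and Theorem~\ref{thm:main} is
deduced in Section~\ref{sec:deq}. Section~\ref{sec:com} compares it
with other extensions of~\cite{BC}.

\section{Two-forms and three-forms}\label{sec:lin}

In this section we recall the geometry of $G_2$, characterize the
associated space of two-forms, and describe the linear sections near
it. We put $\fo=\C[[t]]$ and $\KK=\C((t))$.

\para
For $\varphi\in\wedge^3V^*$ define a quadratic form $q_\varphi$ by
\[ \iota_v\varphi\wedge\iota_v\varphi\wedge\varphi=q_\varphi(v)\,\mathrm{vol}. \]
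Contracting with $v$ shows that the vector of Pfaffians of
$\iota_v\varphi$ is $q_\varphi(v)v$, up to a constant. The group
$\GL(V)$ has an open orbit in $\wedge^3V^*$, whose complement is the
cone over the projective dual of $\G(3,V)$. Forms in the open orbit
are called \emph{generic}.

\begin{Lemma}\label{lem:three}
If $\varphi\ne0$ is not generic, then $q_\varphi$ has rank at most
four, and some $\iota_v\varphi$ has rank exactly two.
\end{Lemma}

\begin{proof}
There is a three-space $U\subset V$ with $\varphi(U,U,\cdot)=0$. For
$u\in U$ and $v\in V$ we have $\iota_u\varphi\in\wedge^2U^\perp$,
$\iota_v\varphi\in U^\perp\wedge V^*$ and
$\varphi\in\wedge^2U^\perp\wedge V^*$. The product of these vanishes
since $\dim U^\perp=4$, so $U\subset\Ker q_\varphi$.

If the forms $\iota_u\varphi$ span at least a pencil in
$\wedge^2U^\perp$, one of them has rank two. Otherwise $\varphi$
involves at most five variables. It is then $x_1\wedge x_2\wedge x_3$
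or $x_1\wedge(x_2\wedge x_3+x_4\wedge x_5)$, and has the contraction
$x_1\wedge x_3$.
\end{proof}

\para\label{par:G2}
The following facts are standard~\cite{Ott,IMOU,KuzG}. Let $\varphi$
be generic, so that the identity component of its stabilizer is $G_2$,
and put $W_\varphi=\{\iota_v\varphi\}\cong V$. Then
$\wedge^2V^*=W_\varphi\oplus\fg_2^*$, and $W_\varphi$ contains no form
of rank two.

The scheme $\A=X_{W_\varphi}=\G\cap\pj(\fg_2)$ is a homogeneous
fivefold of degree $18$. It has $\Pic\A=\Z H$, $K_\A=-3H$,
$H^0(\A,\cU^*)=V^*$ and $H^0(\A,\cU)=0$, and $\cU(-1)$ is acyclic on
it. The scheme $\Q=Y_{W_\varphi}$ is the smooth quadric $q_\varphi=0$;
let $\xi$ be its hyperplane class. The kernels of the forms
$\iota_v\varphi$ give a rank three bundle $\cK$ on $\Q$. The Cayley
bundle $\cC=\cK/\cO(-1)$ has $c(\cC)=1-\xi+\xi^2$.

The flag variety is
\[ \F=\{(v,T): v\in T,\ T\in\A\}=\pj_\A(\cU)=\pj_\Q(\cC). \]
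We have $H^0(\F,H)=H^0(\Q,\cC(2))$, and
\[ H^0(\A,\cU^*(1))=H^0(\F,H+\xi)=H^0(\Q,\cC(3)) \]
is the irreducible representation of dimension $64$. A nonzero element
$\sigma$ of it has zero schemes $X_\sigma\subset\A$ and
$Y_\sigma\subset\Q$. By the Jacobian criterion, each of them is a
smooth threefold exactly when the divisor of $\sigma$ in $\F$ is
smooth. We then call $\sigma$ \emph{smooth}; both threefolds are
connected in this case.

\begin{Proposition}\label{prop:five}
If $W$ contains no form of rank two and $\dim Y_W\ge5$, then
$W=W_\varphi$ for a generic $\varphi$.
\end{Proposition}

\begin{proof}
Suppose first that $Y_W$ contains a $\pj^5$. On it we have an exact
sequence of bundles
\[ 0\to\cK(-1)\to\cO(-1)^7\to\cO^7\to\cK^*\to0 \]
with $\cK$ of rank three. Hence $c(\cK(-1))=(1-h)^7c(\cK^*)$, where
$h$ is the hyperplane class. Degree one gives
$c(\cK^*)=1+2h+ah^2+bh^3$. Degrees four and five give $b=3a-5$ and
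$3b=5a-7$, so $(a,b)=(2,1)$. This violates Schwarzenberger's condition
$c_3\equiv c_1c_2\pmod 2$ on $\pj^3$.

So $Y_W$ contains an irreducible hypersurface of degree two or three,
and is not all of $\pj(W)$. Divide the vector of Pfaffians by the
equation of this hypersurface. We get a nonzero constant or linear map
$l:W\to V$ with $w(l(w),\cdot)=0$. The forms in $W$ have no common
kernel vector, because every $\pj^6\subset\pj^{14}$ meets $\G(2,6)$.
Thus $l$ is linear, of rank at least two.

Polarizing gives $w(l(w'),\cdot)=-w'(l(w),\cdot)$, so $\Ker l$
consists of forms on $V/l(W)$. Let $m\le5$ be the common dimension of
$\Ker l$ and $V/l(W)$. The case $m=1$ is absurd. For $m\ge2$ the
absence of rank two forms gives $m\le\binom m2-(2m-3)$, which is false
for $m\le5$. Therefore $l$ is invertible, and $l^{-1}(v)=\iota_v\varphi$
for a three-form $\varphi$. It is generic by Lemma~\ref{lem:three}.
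\end{proof}

\para\label{par:slice}
For $\beta\in\Hom(V,\fg_2^*)$ put
$W_\beta=\{\iota_v\varphi+\beta(v)\}$. These spaces form a chart of
$\G(7,\wedge^2V^*)$ around $W_\varphi$. As a representation of $G_2$
the chart is a sum of irreducibles of dimensions $7$, $27$ and $64$.
Let $N$ be the last summand. The formula
\[ \sigma_\beta(v,T)=\beta(v)|_T \]
identifies $N$ with $H^0(\F,H+\xi)$.

The stabilizer of $W_\varphi$ in $\mathfrak{gl}(V)$ preserves $\Q$ and
does not contain $\mathfrak{so}_7$, so it is $\fg_2\oplus\C$. The
orbit of $W_\varphi$ therefore has dimension $34$ and is transversal
to $N$. By Hensel's lemma, a $\KK$-point of $\G(7,\wedge^2V^*)$ which
specializes to $W_\varphi$ and is not in its orbit becomes, after a
change of basis over $\fo$,
\begin{equation}\label{eq:arc}
W_{t^a\beta},\qquad a\ge1,\quad \beta\in N\otimes\fo,\quad\beta(0)\ne0.
\end{equation}
Since $\iota_v\varphi|_T=0$ whenever $v\in T$, the section
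$v\mapsto\beta(v)|_T$ of $\cU^*(1)$ vanishes on $X_{W_{t^a\beta}}$.
Putting $\sigma=\sigma_{\beta(0)}$, we conclude that
\begin{equation}\label{eq:limit}
\text{the flat limit of } X_{W_{t^a\beta}} \text{ is a subscheme of } X_\sigma .
\end{equation}

The next statement is a simultaneous form of the degenerations found
in~\cite{IIM} and~\cite{KK}.

\begin{Proposition}\label{prop:degen}
If $\sigma=\sigma_{\beta(0)}$ is smooth, then the flat limits of
$X_{W_{t^a\beta}}$ and $Y_{W_{t^a\beta}}$ are $X_\sigma$ and
$Y_\sigma$.
\end{Proposition}

\begin{proof}
On the closure of $Y_{W_{t^a\beta}}$ in $\pj(V)_\fo$ the form
$w=\iota_v\varphi+t^a\beta(v)$ has constant rank four, so its kernel
is a subbundle. For a local section $k$ of the kernel we have
$0=w(k,v)=t^a\beta(v)(k,v)$, and so $\beta(v)(k,v)=0$ by flatness. At
$t=0$ these are the equations of $Y_\sigma$ in $\Q$. Together
with~\eqref{eq:limit}, this shows that both limits are subschemes of
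the integral threefolds in the statement. Both limits have dimension
at least three, so equality holds.
\end{proof}

\section{Threefolds with cyclic Picard group}\label{sec:cyc}

In this section $X$ is any Calabi-Yau threefold, that is, a smooth
projective threefold with trivial canonical bundle and
$H^1(\cO_X)=0$. We assume $\Pic X=\Z H$ with $H$ ample.

\para
The members of $\MG$ and $\MP$ satisfy this assumption. Indeed,
$\Pic=H^2(\,\cdot\,,\Z)$ is constant in families. For $X_W$ it is
given by the Lefschetz theorem. A general $Y_W$ is a linear section of
a smooth sixfold in $\pj^9$, to which the Barth-Larsen theorem
applies.

For a singular variety, $p_g$ denotes the geometric genus of a
resolution. We use the bound of Harris~\cite{Har}: a nondegenerate
threefold $Z\subset\pj^r$ with $p_g(Z)>0$ satisfies
\begin{equation}\label{eq:harris}
\deg Z\ge3(r-3)+2 .
\end{equation}
Rational maps from $X$ to projective varieties are defined in
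codimension one, so line bundles can be pulled back along them.

\begin{Lemma}\label{lem:prime}
\emph{(a)} The kernel of $\Sym^2H^0(H)\to H^0(2H)$ contains no nonzero
quadric of rank at most four.

\emph{(b)} Let $f:X\dra S$ be a dominant map to a smooth projective
variety, with $f^*A=H$. If $D$ is a general member of a family of
divisors covering $S$, then $h^0(A-D)\le1$.
\end{Lemma}

\begin{proof}
Every member of $|H|$ is a prime divisor. So an identity $ab=cd$
between sections of $H$ can only hold trivially, which is (a). If (b)
failed, both $D$ and a general member of $|A-D|$ would pull back to
nonzero effective divisors.
\end{proof}

\begin{Lemma}\label{lem:rigid}
Let $X\dra Z$ be a birational map to a normal projective variety. If
no prime divisor of $Z$ is exceptional over $X$, the map is an
isomorphism. This holds in particular if the three-form of $X$
vanishes along no divisor of $Z$.
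\end{Lemma}

\begin{proof}
Suppose a prime divisor $D\subset X$ is contracted. A rational
function with poles only along $D$ then has no poles on $Z$, so it is
constant. This is impossible as $D$ is ample. Thus the map is an
isomorphism in codimension one. An ample divisor on $Z$ corresponds to
an ample divisor on $X$, and the two have the same section ring. For
the last claim, the three-form vanishes along every exceptional
divisor over $X$.
\end{proof}

\begin{Lemma}\label{lem:trace}
Let $P$ be a smooth projective variety and $\cV$ a bundle of rank
$\dim P-3$, with $\det\cV=\omega_P^{-1}$ and $H^i(\wedge^i\cV^*)=0$
for $i>0$. Let $Z'$ be the zero scheme of a section of $\cV$, of any
dimension. If $X$ is birational to an irreducible component $Z$ of
$Z'$, then $Z'=Z$ as schemes, and $X\dra Z$ is an isomorphism.
\end{Lemma}

\begin{proof}
Let $K^\bullet$ be the Koszul complex of the section, and let
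$\pi:\tilde Z\to Z$ be a resolution. Grothendieck duality turns
$K^\bullet\to\mathbf R\pi_*\cO_{\tilde Z}$ into a morphism
$\pi_*\omega_{\tilde Z}\to K^\bullet$. Consider the composite
\[ \pi_*\omega_{\tilde Z}\to K^\bullet\to\cO_{Z'} . \]
At the generic point of $Z$ the section is regular, and the composite
is the inclusion $\omega_Z\to\omega_{Z'}$. So the three-form of $X$
maps to a nonzero function on $Z'$, which is killed by the ideal of
$Z$. This function comes from $\mathbf H^0(K^\bullet)$, which by
hypothesis is a quotient of $H^0(\cO_P)$. It is therefore a nonzero
constant, and $Z'=Z$.

Now $Z$ is a local complete intersection and the three-form generates
$\omega_Z$. Hence the conductor is trivial, $Z$ is normal, and
Lemma~\ref{lem:rigid} applies.
\end{proof}

\begin{Lemma}\label{lem:image}
Let $L\subset H^0(H)$ have dimension $n\ge5$, and suppose
$8<H^3<3(2n-5)$. Then $L$ maps $X$ onto a threefold.
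\end{Lemma}

\begin{proof}
The image is not a curve, since the members of $L$ are irreducible.
Suppose it is a surface. Resolving the map and its Stein
factorization, we get $\pi:\tilde X\to X$ and a morphism
$f:\tilde X\to S$ with connected fibers to a smooth surface with
$H^1(\cO_S)=0$. The pull-back of $L$ decomposes as $\pi^*H=M+F$, where
$F$ is effective and exceptional, and $M=f^*A$ with $A$ big and base
point free.

Put $r=h^0(A)\ge n$. Quadrics of rank at most four in $r$ variables
form a cone of dimension $4r-6$, so $h^0(2A)\ge4r-6$ by
Lemma~\ref{lem:prime}(a). Restricting to a curve in $|A|$ and then to
$A^2$ points gives $h^0(2A)\le r+(r-1)+A^2$. Hence $A^2\ge2n-5$. For a
general fiber $\gamma$ of $f$ we have
\[ H^3\ge\pi^*H\cdot M^2=A^2\,(\pi^*H\cdot\gamma), \]
so $F\cdot\gamma=\pi^*H\cdot\gamma$ is $1$ or $2$. Thus some component
$D$ of $F$, of coefficient at most two, dominates $S$.

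If $\pi(D)$ is a point, the curves $\pi(\gamma)$ all pass through it.
Since $H^3>8$, for large $k$ some member of $|kH|$ has multiplicity
greater than $2k$ there. It would contain all these curves, which is
absurd.

So $\pi(D)$ is a curve, along which a general member of $L$ has
multiplicity at most two. Let $\delta$ be a component of the fiber of
$D$ over a general point $b$ of this curve. Cut with a general very
ample surface through $b$, and take a general smooth curve germ at $b$
in that surface. Its total transform contains $\delta$, and by the
projection formula meets a general member of the moving part with
multiplicity at most two. As $M$ is nef, $M\cdot\delta\le2$. The
curves $f(\delta)$ cover $S$ and have $A$-degree at most two, so
$h^0(A-f(\delta))\ge r-3\ge2$. This contradicts
Lemma~\ref{lem:prime}(b).
\end{proof}

\begin{Lemma}\label{lem:invol}
Assume $c_3(X)=-98$, and let $L\subset H^0(H)$. Suppose that either
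$(H^3,c_2H)=(42,84)$ and $\dim L\ge11$, or $(H^3,c_2H)=(14,56)$ and
$L=H^0(H)$. If $L$ maps $X$ with degree two onto a threefold $Z$, then
$p_g(Z)>0$.
\end{Lemma}

\begin{proof}
By Riemann-Roch $h^0(H)$ is $14$ or $7$, respectively. The covering
involution $\iota$ is regular by Lemma~\ref{lem:rigid}. Lift it to
$\cO(H)$ so that it acts trivially on $L$. Its trace on $H^0(H)$ is
then at least $7$.

If $p_g(Z)=0$, then $\iota$ negates the three-form, so its fixed locus
consists of isolated points and a smooth, possibly empty, divisor
$B\in|kH|$. Since $b_2=1$ and $b_3=102$, the fixed locus has Euler
number at most $106$. The Euler number of $B$ is $kc_2H+k^3H^3$. So if
$B\neq\emptyset$ we are in the second case, with $k=1$. Then a ratio
of two elements of $L$ is an invariant function vanishing to first
order along $B$, which is impossible.

All fixed points are therefore isolated, and each contributes $\pm1/8$
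to the holomorphic Lefschetz formula for a line bundle. For $\cO_X$
the formula shows that there are $16$ of them. For $\cO(H)$ it then
bounds the trace by $2$, a contradiction.
\end{proof}

\section{The Pfaffian side}\label{sec:Y}

In this section we prove Theorem~\ref{thm:Y}. Let $Y$ be as in that
theorem. Let $\psi:Y\dra\pj^6$ be the map given by $|H|$, let $Z$ be
its image, and put $d=\deg Z$.

\para
By Lemma~\ref{lem:image}, $Z$ is a threefold, and $d\deg\psi\le14$.
Varieties of minimal degree lie on quadrics of rank at most four, so
$d\ge5$ and $\deg\psi\le2$. If $\deg\psi=2$ then $d\le7$, which
contradicts Lemma~\ref{lem:invol} and~\eqref{eq:harris}. So $\psi$ is
birational, and $11\le d\le14$ by~\eqref{eq:harris}.

\begin{Lemma}\label{lem:onequadric}
The threefold $Z$ lies on at most one quadric.
\end{Lemma}

\begin{proof}
Suppose it lies on a pencil $\langle q_1,q_2\rangle$. All members have
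rank at least five, so the base locus $\Sigma$ is an integral
fourfold. Since $d>8$, no other quadric contains $Z$.

We first show that $\Sigma$ contains no $\pj^3$, by an unprojection
argument. Otherwise $q_i=\sum_{j=1}^3l_{ij}x_j$, with $l_{ij}$ linear
and $x_1,x_2,x_3$ independent linear forms. Let $m_j$ be the signed
maximal minors of $(l_{ij})$. By Cramer's rule $m_j=ux_j$ on $Y$, for
a rational section $u$ of $H$ which is regular outside
$\{x_1=x_2=x_3=0\}$. This set has codimension at least two in $Y$, so
$u$ is a linear form.

The quadrics $q_1$, $q_2$, $m_j-ux_j$ are, up to sign, the Pfaffians
of a skew $5\times5$ matrix of linear forms, and all lie in the
pencil. After a constant change of basis the vector of Pfaffians is
$(q_1,q_2,0,0,0)$. The matrix kills this vector, and $q_1,q_2$ have no
linear syzygy. So the first two columns vanish, and with them all the
Pfaffians, which is absurd.

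Nor does $\Sigma$ contain a quadric threefold, since a member of the
pencil would then contain a $\pj^4$ and have rank at most four. It
follows that every hyperplane section of $\Sigma$ is integral. In
other words, every nonzero linear form is prime in the coordinate ring
of $\Sigma$.

We claim that this ring is factorial. If $\Sigma$ is a cone we pass to
its base. At least six variables remain, as every pencil has a
singular member. If $\Sigma$ is now smooth, the claim is the
Grothendieck-Lefschetz theorem. If not, coordinates centered at a
singular point give equations $q(y)=0$ and $x\,l(y)+q'(y)=0$ with
$l\ne0$. Inverting $l$ gives a localization of $\C[y]/(q)$, which is
factorial because $q$ has rank at least five. As $l$ is prime,
Nagata's criterion proves the claim.

Thus $Z$ is cut out of $\Sigma$ by one equation, which is a cubic
since $11\le d\le14$. Lemma~\ref{lem:trace} gives $Y\cong Z$ and
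$H^3=12$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:free}
The system $|H|$ has no base points.
\end{Lemma}

\begin{proof}
Suppose it has. Resolve them by $\pi:\tilde Y\to Y$, and write
$\pi^*H=M+F$ for the moving and fixed parts. By Lemma~\ref{lem:rigid},
applied to the normalization of $Z$, some $\pi$-exceptional divisor is
not contracted by $|M|$. It is a component of both $F$ and
$K_{\tilde Y}$. Hence $d=M^3\le13$ and $K_{\tilde Y}\cdot M^2>0$. By
adjunction, a general curve section $C\subset\pj^4$ of $Z$ has
geometric genus $g\ge d+2$.

Both $\tilde Y$ and a general member of $|M|$ have $H^1(\cO)=0$, the
latter by Kawamata-Viehweg vanishing. So $Z$, its general hyperplane
section and $C$ are linearly normal. Every quadric containing a
general hyperplane section of $C$ therefore lifts to a quadric
containing $Z$. Let $h$ be the Hilbert function of this set of $d$
points. Then $h(1)=4$, and $h(2)\ge9$ by Lemma~\ref{lem:onequadric}.
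Uniform position gives $h(3)\ge\min(d,12)$ and $h(4)=d$. Castelnuovo's
inequality now reads
\[ g\le\sum_{i\ge1}(d-h(i))\le2d-13+\max(d-12,0)\le d+1, \]
a contradiction.
\end{proof}

\para
The ring $R=\bigoplus H^0(Y,nH)$ is now a finite module over
$S=\Sym R_1$. It is Gorenstein, with $\omega_R\cong R$. Its quotient
$\bar R$ by four general linear forms has Hilbert function
$(1,3,6,3,1)$.

Let $j\le1$ be the number of independent quadrics containing $Z$. As
$\dim R_2=28=\dim S_2$, the cokernel of $\Sym^2\bar R_1\to\bar R_2$
has dimension $j$, and so has its kernel. Therefore no nonzero element
of $\bar R_1$ annihilates $\bar R_1$. By Gorenstein duality
$\bar R_3=\bar R_1\bar R_2$ and $\bar R_4=\bar R_1\bar R_3$. So $R$ is
generated over $S$ by $1$ and $j$ elements of degree two.

The minimal resolution $F_\bullet$ of $R$ over $S$ has length three,
and $F_{3-i}\cong F_i^*(-7)$. The module $F_1$ has only $j$ generators
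of degree at most two. So $F_2$ has none of degree at most three, and
by duality $F_1$ has none of degree at least four. The Hilbert series
then gives
\[ F_0=S\oplus S(-2)^j,\qquad F_1=S(-2)^j\oplus S(-3)^7. \]

We may take $d_2:F_1^*(-7)\to F_1$ to be skew-symmetric, by the
argument of Buchsbaum and Eisenbud~\cite{BE}. Namely, lift the product
of $R$ to a graded-commutative chain map
$F_\bullet\otimes F_\bullet\to F_\bullet$, and compose with a map
$F_3\to S(-7)$ representing a generator of $\omega_R$. The resulting
pairings lift an isomorphism $R\cong\omega_R$, so they are perfect.
Skew-symmetry is the identity $d(xy)=0$ for $x,y\in F_2$.

If $j=0$, then $\psi$ is an embedding. By~\cite{BE} its image is cut
out by the Pfaffians of a skew $7\times7$ matrix of linear forms. The
matrix has rank four along the smooth threefold $Y$, so it vanishes
nowhere on $\pj^6$. Thus $Y\cong Y_W$.

From now on $j=1$. Write $R=S+Sz$, with relations $q$ and $c_i+l_iz$
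for $1\le i\le7$. Here $q$ is the quadric containing $Z$, the $c_i$
are cubics and the $l_i$ are linear forms.

\begin{Lemma}\label{lem:double}
The forms $l_i$ are linearly independent, and $\psi$ is an embedding.
\end{Lemma}

\begin{proof}
Let $\Lambda$ be the linear space $\{l_1=\dots=l_7=0\}$. Then
$\psi_*\cO_Y/\cO_Z\cong\cO_\Lambda(-2)$, so we must show that
$\Lambda$ is empty. Suppose it is not.

The elements $q$ and $c_i$ annihilate $R/(S\cdot1)$, so they lie in
the ideal $(l_1,\dots,l_7)$. Hence $B=\psi^{-1}(\Lambda)$ is a flat
double cover of $\Lambda$, with
$\psi_*\cO_B=\cO_\Lambda\oplus\cO_\Lambda(-2)$. In particular it is a
local complete intersection. Since $Y$ contains no surface of degree
two, $\Lambda$ is a point or a line.

We use the double point formula~\cite[Theorems 9.2 and 9.3]{Ful}. Let
$P$ be the blow-up of the diagonal $\Delta\subset Y\times Y$, with
exceptional divisor $E$. Let $\cJ$ be the ideal of
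$Y\times_{\pj^6}Y$. The double point scheme is
$\tilde B=\Proj\Sym(\cI_\Delta/\cJ)\subset P$. The formula says that
the zero-dimensional part of
\begin{equation}\label{eq:dp}
c\big(\psi^*T_{\pj^6}(-E)\big)\cap s(\tilde B,P)
\end{equation}
has degree $14^2-(35H^3-7c_2H-c_3)=0$.

As a module over the first factor,
\[ \cI_\Delta/\cJ\cong\psi^*(\psi_*\cO_Y/\cO_Z)=\cO_B(-2H). \]
So $\tilde B\cong B$, and $E$ restricts to $2H$ on it. If $\Lambda$ is
a point, \eqref{eq:dp} has degree $2$. If $\Lambda$ is a line, then
$B$ has arithmetic genus one and $H\cdot B=2$. As $K_P=2E$, the normal
bundle of $\tilde B$ has degree $-8$, and \eqref{eq:dp} has degree
$14-24+8=-2$. Both cases contradict the formula.
\end{proof}

\para
We finish the proof of Theorem~\ref{thm:Y}. The first two
differentials of $F_\bullet$ are
\[ d_1=\begin{pmatrix}q&c\\0&l\end{pmatrix},\qquad
   d_2=\begin{pmatrix}0&p\\-p^t&A\end{pmatrix}, \]
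where $A$ is a skew $7\times7$ matrix of linear forms. They satisfy
$lA=0$ and $qp+cA=0$. Use the $l_i$ as coordinates on
$\pj^6=\pj(V)$. The first relation says that $A(v)=\iota_v\varphi$ for
a three-form $\varphi$. Where $q\neq0$, the second shows that $A$ has
the same rank as $d_2$, namely six. So $q_\varphi$ is a nonzero
multiple of $q$. Its rank is at least five, and $\varphi$ is generic
by Lemma~\ref{lem:three}.

On $\Q$ we have $cA=0$, so $c$ is a section of $\cK(3)$. Let $\sigma$
be its image in $H^0(\cC(3))$. Since $d_1$ is a presentation of
$\cO_Y$, its maximal minors cut out $Y$. They are $ql_i$ and
$c_il_k-c_kl_i$, the equations of $Y_\sigma$. \qed

\section{The Grassmannian side}\label{sec:X}

In this section we determine all smooth limits of the threefolds
$X_W$.

\begin{Theorem}\label{thm:X}
Let $\cX\to\Spec\fo$ be a smooth projective family of threefolds with
generic fiber $X_{W_\KK}$ and special fiber $X$. After a change of
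basis of $V\otimes\KK$, one of the following holds:
\begin{itemize}
\item[(a)] $W_\KK$ specializes to a smooth $W$, and $X\cong X_W$;
\item[(b)] $W_\KK$ has the form~\eqref{eq:arc},
$\sigma=\sigma_{\beta(0)}$ is smooth, and $X\cong X_\sigma$.
\end{itemize}
\end{Theorem}

\para\label{par:setup}
We begin with a more general situation. Let $X\in\MG$. Let $E$ be a
stable reflexive sheaf on $X$ of rank two with $c_1(E)=H$; stability
means $H^0(E(-1))=0$. Let $V^*\subset H^0(E)$ be a subspace of
dimension $n\ge7$. (We allow $n>7$ only here and in
Lemma~\ref{lem:Pi}.)

Two linearly independent sections of $E$ are independent at the
generic point, since otherwise they would lie in a subsheaf $\cO(kH)$
with $k\ge1$. Therefore
\begin{equation}\label{eq:ranktwo}
\text{the kernel of }\wedge^2V^*\to H^0(X,H)\text{ contains no form of rank two.}
\end{equation}
In particular the image has dimension at least $2n-3\ge11$. Any three
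independent sections generate $E$ in codimension one, because
$s_1\wedge s_2$ and $s_1\wedge s_3$ define distinct prime divisors.

We obtain a rational map $X\dra\G(2,V)$, $x\mapsto T_x$. Its image $Z$
is a threefold by Lemma~\ref{lem:image}. Let $\Pi\subset\pj(V)$ be the
union of the lines parametrized by $Z$; it is irreducible and
nondegenerate. Its section $\Pi_s$ by a general hyperplane $s\in V^*$
is the image of $X$ under the linear system $s\wedge V^*\subset H^0(H)$.

\begin{Lemma}\label{lem:Pi}
The variety $\Pi$ is a fourfold, and every quadric containing it has
rank at least seven. If $n=7$, then $\deg\Pi\ge5$.
\end{Lemma}

\begin{proof}
A surface carries no three-dimensional family of lines. By a theorem
of B.~Segre (see~\cite{Rog}), a threefold which does is a linear
space, a quadric, or the union of a one-parameter family of planes. So
if $\dim\Pi\le3$, then $\Pi_s$ is a surface covered by lines which
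spans at least a $\pj^5$. This contradicts Lemma~\ref{lem:prime}(b).

Let $\Pi$ lie on a quadric of rank $r\le6$, and project from its
vertex. By~(\ref{par:setup}) we have $r\ge4$, and $X$ maps rationally
to the variety of lines on a smooth quadric in $\pj^{r-1}$, with
Pl\"ucker class pulling back to $H$. For $r=4,5$ this variety is a
pair of conics or $\pj^3$, and the Pl\"ucker class is divisible by
two, which is impossible. For $r=6$ it is the incidence divisor in
$\pj^3\times\pj^3$, with class $\cO(1,1)$. One of the two maps
$X\dra\pj^3$ is then constant. So the projected lines lie in a plane,
although they span $\pj^5$.

Let $n=7$ and $\deg\Pi\le4$. A nondegenerate variety of codimension
two and degree at most four is an intersection of two quadrics, a
variety of minimal degree, or a birational projection of a variety of
minimal degree~\cite{SD}. In the first two cases $\Pi$ lies on a
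singular quadric. In the third, $\Pi_s$ is a projection of a quartic
scroll or of the cone over the Veronese surface. Its hyperplane class
is then a sum of two moving divisors, against
Lemma~\ref{lem:prime}(b).
\end{proof}

\begin{Proposition}\label{prop:noquadric}
Suppose that $n=7$, that $X\dra Z$ is birational, and that $\Pi$ lies
on no quadric. Let $W$ be a seven-dimensional subspace of the kernel
in~\eqref{eq:ranktwo}. Then $X\cong Z=X_W$ and $E\cong\cU^*$.
\end{Proposition}

\begin{proof}
For $T\in X_W$ put $N_T=\{w\in W:T\subset\Ker w\}$. The scheme $X_W$
is smooth of dimension three at $T$ exactly when $N_T=0$,
see~\cite[Section 2]{BC}. By Lemma~\ref{lem:trace}, applied to
$\cO_\G(1)^7$, it is enough to prove $N_T=0$ for general $T\in Z$.

On $\pj(V)$ consider the map
\[ \alpha:W\otimes\cO\to\Omega^1(2),\qquad\alpha_v(w)=w(v,\cdot). \]
Its maximal minors form a polynomial map $m:V\to W$ of degree five,
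with $m(v)(v,\cdot)=0$. The cokernel of $\alpha_v$ is dual to the
space of $v'\in V/v$ such that $w(v,v')=0$ for all $w\in W$. So the
zero scheme $D$ of $m$ is supported on the union of the lines of
$X_W$, and it contains $\Pi$.

Let $T=\langle v,v'\rangle\in X_W$. If $\alpha_v$ has rank at most
four, $m$ vanishes to second order at $v$. If $\alpha_v$ has rank
five, $T$ is the only line of $X_W$ through $v$. In that case the
conormal space of $D$ at $v$ is the image of the two-dimensional space
$\Ker\alpha_v$ under $w\mapsto w(\cdot,v')$, and so
\begin{equation}\label{eq:dm}
\operatorname{rk}dm_v=2-\dim N_T .
\end{equation}
Note also that $W$ is not of the form $W_\varphi$ with $\varphi$
generic, for then $\Pi\subset\Q$.

\emph{Step 1: $m\neq0$.} Otherwise the variety
$\{(w,v):w(v,\cdot)=0\}\subset\pj(W)\times\pj(V)$ has dimension at
least seven. Its fibers over $\pj(W)$ are planes over $Y_W$ and points
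elsewhere. So $\dim Y_W\ge5$, contrary to Proposition~\ref{prop:five}.

\emph{Step 2: $\Pi$ is a component of $D$.} Write $m=\theta\kappa$,
where $\theta$ is the greatest common divisor of the entries of $m$.
We must show that $\theta$ does not vanish on $\Pi$. Suppose it does.
Then $\deg\theta\ge3$ and $\deg\kappa\le2$. The identity
$\kappa(v)(v,\cdot)=0$ shows that $\kappa$ is not constant. If it is
linear, then $\kappa(v)=\iota_v\varphi$, and $\varphi$ is generic by
Lemma~\ref{lem:three} and~\eqref{eq:ranktwo}. This gives
$W=W_\varphi$, which is excluded.

So $\kappa$ is quadratic and $\theta$ is cubic. As $\Pi$ lies on no
quadric, neither $\kappa$ nor $d\theta$ vanishes at a general
$v\in\Pi$. Hence $dm_v$ has rank one, and by~\eqref{eq:dm} we get
$\dim N_T=1$ for general $T\in Z$. Now differentiate
$\kappa(v)(v,\cdot)=0$ in a direction $u$ and evaluate on $v'$:
\[ d\kappa_v(u)(v,v')+\kappa(v)(u,v')=0 . \]
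The first term vanishes because $T\in X_W$. Thus $\kappa(v)\in N_T$
for all $v\in T$.

It follows that $\kappa$ induces a map $\Sym^2E^*\to W\otimes\cO_X$,
defined in codimension one, whose image has rank one. The saturation
of the image is $\cO(-kH)$ with $k\ge0$. If $k=0$, a fixed nonzero
form contains every $T_x$ in its kernel, which is absurd. If $k\ge1$,
we get a nonzero section of $(\Sym^2E)(-1)$ in codimension one. This
is a traceless endomorphism of $E$, contradicting stability.

\emph{Step 3.} Let $e$ be the multiplicity of $D$ along $\Pi$. We
claim that $e\deg\Pi\le14$. Restrict $\alpha$ to a general plane. Then
$D$ has $\deg\Pi$ isolated points of length $e$ on $\Pi$. As $W$
varies in $\G(7,\wedge^2V^*)$, the degeneracy scheme is Cohen-Macaulay
and quasi-finite over the base at these points, hence flat. Since
$\wedge^2V^*$ generates $\Omega^1(2)$, for general $W$ it is finite of
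length
\[ (c_1^2-c_2)(\Omega^1(2))=25-11=14 . \]
This proves the claim.

By Lemma~\ref{lem:Pi} we get $e\le2$. If $m$ vanished to second order
along $\Pi$ we would have $e\ge3$. So $\alpha_v$ has rank five at a
general $v\in\Pi$, and only one line of $Z$ passes through $v$. Then
$\Pi_s\subset\pj^5$ is birational to $X$, and $\deg\Pi\ge8$
by~\eqref{eq:harris}. Hence $e=1$, and \eqref{eq:dm} gives $N_T=0$.
\end{proof}

\begin{Proposition}\label{prop:spin}
Suppose that $n=7$, that $X\dra Z$ is birational, and that $\Pi$ lies
on a quadric. Then $Z\subset\A$ for some generic three-form
$\varphi$.
\end{Proposition}

\begin{proof}
The quadric is smooth by Lemma~\ref{lem:Pi}. Let $\Delta\cong\Delta^*$
be its eight-dimensional spin representation. For an isotropic plane
$T=\langle t_1,t_2\rangle$ put
\[ \Delta_T=\{\delta:T\cdot\delta=0\}=t_1t_2\cdot\Delta . \]
The map $T\mapsto\Delta_T$ embeds the variety of isotropic planes in
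$\G(2,\Delta)$. It preserves the Pl\"ucker class, since for the
standard $T$ the weights of $\Delta_T$ are
$(\frac12,\frac12,\pm\frac12)$. So the spaces $\Delta_{T_x}^*$ define
a reflexive sheaf $E'$ on $X$ of rank two with $c_1(E')=H$, generated
in codimension one by $\Delta^*$.

The sheaf $E'$ is stable. Indeed, a destabilizing quotient would have
$c_1\le0$ and be generically generated by sections, so it would be
trivial. A fixed nonzero spinor would then be killed by every $T_x$,
and so by $V$, which is impossible.

Suppose that $\Delta^*\to H^0(E')$ is injective. Let $Z'$ and
$\Pi'\subset\pj^7$ be the varieties attached to $(E',\Delta^*)$
in~(\ref{par:setup}), and project from a general point $p\in\pj^7$.
Quadrics of rank at most six have codimension three. So by
Lemma~\ref{lem:Pi} the quadrics containing $\Pi'$ form at most a net,
and each has at most one singular point. None of them is singular at
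$p$, and the projection of $\Pi'$ lies on no quadric.

The projection is also birational on $Z'$. For if a general line
$\ell$ of $Z'$ has the same image as another line of $Z'$, then $p$
lies in the join of $\ell$ and $\Pi'$, which has dimension at most
six. Proposition~\ref{prop:noquadric} now identifies $(X,E')$ with
some $(X_{W'},\cU^*)$. But $h^0(X_{W'},\cU^*)=7$ by the Koszul
resolution, a contradiction.

So some $\delta\ne0$ is orthogonal to every $\Delta_{T_x}$. That is,
$t_1t_2\cdot\delta=0$ for all $\langle t_1,t_2\rangle\in Z$. If
$\delta$ is isotropic, it is the pure spinor of an isotropic
three-space $U$. In the model $\Delta=\wedge^\bullet(V/U^\perp)$ with
$\delta=1$, the degree two part of $t_1t_2\cdot\delta$ is the image of
$t_1\wedge t_2$. Then $\wedge^2(V/U^\perp)^*$ vanishes on $Z$,
contradicting~\eqref{eq:ranktwo}. So $\delta$ is not isotropic, its
stabilizer in $\mathfrak{so}_7=\wedge^2V$ is $\fg_2$, and
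$Z\subset\G\cap\pj(\fg_2)$.
\end{proof}

\begin{Lemma}\label{lem:span}
In the situation of Proposition~\ref{prop:spin}, $Z$ lies in no
hyperplane section of $\A$.
\end{Lemma}

\begin{proof}
Suppose $Z\subset\Sigma\in|H|$. The fourfold $\Sigma$ is integral, and
so is its preimage $\F_\Sigma\subset\F$. The equation of $\Sigma$ is a
section of $\cC(2)$. Its zero scheme $B\subset\Q$ contains no divisor,
as $\F_\Sigma$ is irreducible of class $H$. So $B$ is a Cohen-Macaulay
threefold of class $c_2(\cC(2))=3\xi^2$.

We have $H^4(\Q,\Z)=\Z\xi^2$. If $B$ is not integral, it therefore has
a component of degree two, of the form $\Q\cap\{s_1=s_2=0\}$. The
lines of $\A$ meeting this component lie in $\Sigma$, and they form
the divisor $s_1\wedge s_2=0$. This divisor then equals $\Sigma$,
contradicting~\eqref{eq:ranktwo}. So $B$ is integral.

The map $\F_\Sigma\to\Q$ is an isomorphism away from $B$. The preimage
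of $B$ is a $\pj^1$-bundle over $B$, and is a prime Cartier divisor of
class $3\xi-H$. Hence the hypersurface $\F_\Sigma$ is normal, with
class group generated by $\xi$ and $H$. It follows that $\Sigma$ is
normal with class group $\Z H$.

Thus $Z$ is a complete intersection of type $(1,a)$ in $\A$, with
$18a=\deg Z\le42$. For $a=1$ we have $\omega_Z=\cO(-1)$, although
$p_g(Z)=1$. For $a=2$, Lemma~\ref{lem:trace} gives $X\cong Z$ and
$H^3=36$. Both are absurd.
\end{proof}

\para
We now prove Theorem~\ref{thm:X}. The bundle $\cU^*$ on the generic
fiber is stable, with space of sections $V^*\otimes\KK$. By Langton's
theorem~\cite{Lan} it extends to an $\fo$-flat sheaf $\cE$ on $\cX$
whose special fiber is torsion-free and slope semistable. Let $E$ be
the double dual of this fiber. It is stable, as $c_1(E)=H$.

Choose the basis of $V\otimes\KK$ so that $H^0(\cE)=V^*\otimes\fo$.
Then $V^*$ injects into $H^0(E)$, and we are in the situation
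of~(\ref{par:setup}) with $n=7$. The specialization $W$ of $W_\KK$
lies in the kernel in~\eqref{eq:ranktwo}. Near the generic point of
$X$ the sections of $\cE$ define a morphism $\cX\to\G_\fo$, so $Z$
lies in the flat limit of $X_{W_\KK}$.

Let $\mu$ be the degree of $\pj(E^*)\dra\Pi$. The preimage of a
general plane consists of $\mu\deg\Pi$ reduced points, which lift to
isolated points of the corresponding scheme over $\KK$. The number of
these is at most the degree on $X_{W_\KK}$ of the Schubert class of
lines meeting a plane, which is $14$. So $\mu\deg\Pi\le14$, and
$\mu\le2$ by Lemma~\ref{lem:Pi}.

The degree of $X\dra Z$ divides $\mu$. If it were two, $Z$ would be
birational to $\Pi_s\subset\pj^5$, which would have degree at most
seven. This contradicts Lemma~\ref{lem:invol} and~\eqref{eq:harris}.
So $X\dra Z$ is birational.

If $\Pi$ lies on no quadric, Proposition~\ref{prop:noquadric} gives
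(a). Otherwise $Z\subset\A$, and $Z$ spans $\pj(\fg_2)$ by
Lemma~\ref{lem:span}. Hence $W=W_\varphi$. We may then put $W_\KK$ in
the form~\eqref{eq:arc}, and $Z\subset X_\sigma$ by~\eqref{eq:limit}.
If $\sigma$ vanished on a divisor of $\A$, it would be a product $hs$
with $h\in H^0(\A,H)$ and $s\in V^*$. But neither factor can vanish on
$Z$. So $Z$ is a component of $X_\sigma$, and Lemma~\ref{lem:trace},
applied to $\cU^*(1)$ on $\A$, gives $X\cong X_\sigma$. \qed

\section{The isomorphism of moduli spaces}\label{sec:deq}

In this section we combine the two classifications to prove
Theorem~\ref{thm:main}.

\begin{Lemma}\label{lem:unique}
For smooth $W$, each of $X_W$ and $Y_W$ determines $W$ up to
$\GL(V)$.
\end{Lemma}

\begin{proof}
The threefold $Y_W$ determines its embedding by $|H|$, and hence its
minimal resolution. This is the Pfaffian complex, whose only
automorphisms are scalars. So its self-duality is unique up to a
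scalar, and the skew matrix is determined up to congruence.

For $X=X_W$ it suffices to show that the bundle $E=\cU^*$ is
determined, since $W$ is the kernel of $\wedge^2H^0(E)\to H^0(H)$. Let
$E'$ come from a second presentation of $X$ as a linear section. A
general section of $E$ vanishes on a smooth transversal linear section
$C\subset\pj^7$ of $\G(2,6)$. This is a canonical curve of genus eight
and Clifford index three~\cite{Muk}.

Suppose $H^0(\cI_C\otimes E')=0$. Then $h^0(E'|_C)\ge7$. Since
$2\cdot7-3>h^0(K_C)$, two independent sections of $E'|_C$ lie in a
line subbundle $L$. The quotient $K_C-L$ is globally generated. It is
not trivial, for otherwise the lines parametrized by $C$ in the second
presentation would share a point, and $C$ would lie in a $\pj^5$. So
$h^0(L)\ge2$, $h^1(L)\ge2$ and $h^0(L)+h^1(L)\ge7$. Then $L$ has
Clifford index at most two, a contradiction.

Thus $H^0(\cI_C\otimes E')\ne0$. The Koszul resolution and Bott's
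theorem give $H^1(E'(-1))=0$. From the sequence
$0\to\cO(-H)\to E^*\to\cI_C\to0$ we obtain a nonzero map $E\to E'$,
which is an isomorphism by stability.
\end{proof}

\para
\emph{Proof of Theorem~\ref{thm:main}.} Let
$\Gamma\subset\MG\times\MP$ be the closure of the set of pairs
$(X_W,Y_W)$ with $W$ smooth. It is an irreducible variety. By
Proposition~\ref{prop:degen} it contains $(X_\sigma,Y_\sigma)$ for
every smooth $\sigma$.

Conversely, any point $(X,Y)\in\Gamma$ is the limit of
$(X_{W_\KK},Y_{W_\KK})$ for some smooth $W_\KK$. After a finite
extension of $\KK$, the threefold $X$ is the special fiber of a smooth
projective model of $X_{W_\KK}$. Apply Theorem~\ref{thm:X}. Since
$\MP$ is separated, in case (a) we get $(X,Y)=(X_W,Y_W)$. In case (b)
Proposition~\ref{prop:degen} gives $(X,Y)=(X_\sigma,Y_\sigma)$. So
$\Gamma$ consists exactly of the pairs of these two kinds.
By~\cite{BC} and~\cite{KuzG}, the members of each pair are derived
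equivalent.

The projection $\Gamma\to\MP$ is surjective by Theorem~\ref{thm:Y}.
The Koszul resolution and Bott's theorem give $H^1(X_W,T_\G)=0$, and
the sections of the normal bundle of $X_W$ form the space
$\Hom(W,\wedge^2V^*/W)$. So the threefolds $X_W$ are dense in $\MG$,
and Theorem~\ref{thm:X} shows that $\Gamma\to\MG$ is surjective as
well.

Both projections are birational by Lemma~\ref{lem:unique}. A smooth
projective variety has at most countably many Fourier-Mukai
partners~\cite{AT}, so both have finite fibers. Their targets are
normal, and by Zariski's main theorem both are isomorphisms.

Finally, the threefolds $Y_\sigma$ lie on a quadric and the $Y_W$ do
not. So the $Y_\sigma$ form the locus where the map
$\Sym^2H^0(H)\to H^0(2H)$, between spaces of dimension $28$, is
degenerate. This locus is a divisor. It is irreducible because it is
the image of an open subset of $\pj(N)$. \qed

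\section{Relation to earlier work}\label{sec:com}

In this section we compare Theorem~\ref{thm:main} with other
extensions of the theorem of Borisov and C\u ald\u araru.

\para
Kuznetsov~\cite{KuzH} obtained the equivalence independently from
Homological Projective Duality. He allows singular sections, provided
both have dimension three and $W$ contains no form of rank two.
Addington, Donovan and Segal~\cite{ADS} gave a proof by matrix
factorizations, and Rennemo and Segal~\cite{RS} extended the duality
to Pfaffians of every odd size. All these results concern linear
sections. At $W_\varphi$ the linear sections are the fivefolds $\A$
and $\Q$, which do not depend on $\sigma$.

Morimura~\cite{Mor} showed that a derived equivalence of Calabi-Yau
manifolds extends to general fibers of their versal deformations, and
so recovered the Pfaffian-Grassmannian equivalence for general
members. That passes from a special member to a general one.
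Theorem~\ref{thm:main} goes the other way, from the general member to
every smooth special one.

\para
Two questions are left open. We obtain an equivalence at each point of
the moduli space, but we do not construct a single kernel in a family
crossing the $G_2$ divisor. Also, deformation equivalence is used in
Section~\ref{sec:X}, notably to produce the sheaf $E$. We do not know
whether the members of $\MG$ are characterized by their Picard group
and characteristic numbers, as those of $\MP$ are.

\end{document}
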